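# Spaces that cannot be reconstructed from their derived categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two spaces are *Fourier–Mukai (FM) partners* if their derived categories of sheaves of abelian groups are equivalent. Harr asked whether non-homeomorphic triangularizable spaces can be FM partners. We show that every finite simplicial complex of dimension at least five has infinitely many such partners. We also classify surfaces of finite type up to FM equivalence. The once-punctured torus and the thrice-punctured sphere turn out to be partners, which corrects a statement of Harr. The proofs use two explicit autoequivalences. One rotates the derived category of the real line, and the other moves the vertex of a cone on a homology sphere to a manifold point.

## 1. Introduction

> "…it was very provoking to find that the hedgehog had unrolled itself, and was in the act of crawling away…"
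> — *Alice's Adventures in Wonderland*, Lewis Carroll

Write $\mathrm D(X)=\mathrm{Shv}(X;\mathrm D(\mathbb Z))$, and call $X$ and $Y$ **FM partners** if $\mathrm D(X)\simeq \mathrm D(Y)$. The pair is **non-trivial** if $X$ and $Y$ are not homeomorphic.

**Question 1.1.** Is there a non-trivial FM pair of locally compact triangularizable spaces?

The question is due to Harr [H], who knew of no example and stated the following.

**Theorem** (as stated in [H, Thm C]). *A second-countable locally compact triangularizable space belongs to no such pair if it is (i) one-dimensional, (ii) a surface of finite type, or (iii) the 3-sphere.*

We answer Question 1.1 affirmatively, and show that (ii) must be amended for non-compact surfaces.

### 1.1. Statement of results

Our first result shows that reconstruction fails for all finite complexes in high dimensions.

**Theorem A.** *Let $X$ be a locally compact triangulated space with a maximal simplex of dimension $n\ge5$, and let $P$ be a homology 3-sphere. Then $X$ is an FM partner of*
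$$X\,\#\,(P\wedge S^{n-3}),$$
*the connected sum being formed inside that simplex.*

*In particular, every finite simplicial complex and every triangularizable manifold of dimension $\geq 5$ has infinitely many pairwise non-homeomorphic triangularizable FM partners. These are compact if $X$ is.*

Thus (iii) does not extend to $S^n$ for any $n\geq5$.

Our second result settles the case of surfaces. As in [H], a surface has **finite type** if it is obtained from a compact surface by deleting some boundary circles. We call the deleted circles punctures.

**Theorem B.** *Two connected surfaces of finite type are FM partners if and only if*

1. *they have the same Euler characteristic and the same number of boundary circles;*
2. *they are both orientable or both non-orientable; and*
3. *they are both compact or both non-compact.*

For example, the once-punctured torus and the thrice-punctured sphere are partners. Together with (i), this shows that two is the least dimension in which non-trivial pairs occur.

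The method behind Theorem A also shows that the fundamental group of a smooth manifold is not an FM invariant, and it gives compact examples in dimension four.

**Theorem C.**

1. *For every homology 3-sphere $P$ and every $n\ge5$, the manifolds $\mathbb R^n$ and $(P\setminus\mathrm{pt})\times\mathbb R^{n-3}$ are FM partners.*
2. *There is a non-trivial FM pair of finite 4-dimensional simplicial complexes.*

The non-trivial partners of $S^n$ in Theorem A are singular. Among smooth manifolds, (iii) holds in every dimension.

**Theorem D.** *Let $n\geq1$. A smooth manifold without boundary that is an FM partner of $S^n$ is homeomorphic to $S^n$.*

We do not decide whether $S^4$ has a non-trivial partner, whether finite complexes of dimension two or three can form a non-trivial pair, or whether two closed manifolds can.

**Remark 1.2.** Harr deduces (ii) from a computation of Tate–Hochschild cohomology [H, Thm A]. That invariant is the cofiber of a map with target $\Gamma(X,\Delta^!\Delta_*k)=\Gamma(X,k)$. In [H, §3.4] this target is replaced by $\Gamma(X,\Delta^!k_{X\times X})$, which for an oriented $d$-manifold is $\Gamma(X,k)[-d]$. For $X=S^1$ the map in question has the form $k[-1]\oplus k[-2]\to k\oplus k[-1]$. Its cofiber is nonzero, whereas the stated formula gives zero. Parts (i) and (iii) do not need this computation.

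### 1.2. Attributions

Convolution with a closed neighborhood of the diagonal was studied on Riemannian manifolds by Guillermou–Kashiwara–Schapira [GKS], and on metric spaces by Petit–Schapira [PS]. We apply it to a discontinuous metric on a singular space. Proposition 4.1 is modelled on the full-faithfulness criterion of Bondal–Orlov [BO], and its hypothesis (b) resembles one in [PS].

The wild arc in the proof of Theorem A is of the kind used by Ancel–Guilbault [AG] to construct spines of contractible manifolds. Section 3 was suggested by the picture of intervals as chords of a circle, as in Igusa–Todorov [IT], and by the flexibility of subcritical Weinstein manifolds [CE]. No symplectic geometry enters the proofs.

## 2. Notation and terminology

**I.** Categories are $\infty$-categories. Functors and equivalences between categories of sheaves are $\mathbb Z$-linear. This strengthens our existence results, and it is a hypothesis in Theorem D and in the "only if" part of Theorem B. We write $\mathrm{Hom}$ for the mapping complex.

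**II.** Spaces are locally compact Hausdorff and locally embeddable in Euclidean space. Equivalences of sheaves are therefore detected on stalks [HTT, §7.2]. We use the six operations as in [V]. For $L\subseteq X$ locally closed, $\mathbb Z_L$ is the constant sheaf on $L$ extended by zero, and $\delta_x=\mathbb Z_{\{x\}}$.

**III.** We have $\mathrm D(X\times Y)\simeq \mathrm D(X)\otimes_{\mathbb Z}\mathrm D(Y)$. The assignment $K\mapsto\Phi_K=p_{2!}(K\otimes p_1^*-)$ identifies this category with that of colimit-preserving functors $\mathrm D(X)\to\mathrm D(Y)$; see [V], [KNP]. Composition of functors corresponds to convolution of kernels. We abbreviate $\Phi_L=\Phi_{\mathbb Z_L}$.

**IV.** A space $T$ is **acyclic** if $\Gamma(T,\mathbb Z)\simeq\mathbb Z$. If $q$ is proper with acyclic fibers, then $\mathrm{id}\simeq q_*q^*$ by proper base change.

Let $L\subseteq W\times X$ and $K\subseteq X\times Y$ be closed, with $K$ proper over $Y$. Suppose each set $\{x\mid (w,x)\in L,\ (x,y)\in K\}$ is empty or acyclic. It follows that $\Phi_K\Phi_L\simeq\Phi_{K\circ L}$, where $K\circ L$ is the composite relation.

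**V.** If $X$ is the union of closed subsets $X_0$ and $X_1$, then
$$\mathrm D(X)\simeq\mathrm D(X_0)\times_{\mathrm D(X_0\cap X_1)}\mathrm D(X_1).$$
Indeed, the restriction functor has a right adjoint given by the fiber product of the pushforwards, and the unit and counit are equivalences on stalks.

**VI.** A **homology sphere** is a closed manifold of dimension $m\ge1$ with the integral homology of $S^m$. By duality, the complement of any point in it is acyclic.

## 3. Rotating the real line

### 3.1. Billiard kernels

Identify $\mathbb R$ with $J=(0,\pi)$, and let $\rho(\theta)=\pi-\theta$ be the reflection. For $0\le t<\pi$, let $\Lambda_t$ be the constant sheaf on the rectangle
$$\{(\theta,\varphi)\in J\times J\ \mid\ |\theta-\varphi|\le t,\ \ t<\theta+\varphi<2\pi-t\}.$$
In particular $\Lambda_0$ is the kernel of the identity. We allow $t$ to be a continuous function on a parameter space $W$. Then $\Lambda_t$ is a sheaf on $W\times J\times J$, and convolution is taken over $W$.

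**Lemma 3.1.** *If $s+t<\pi$ everywhere, then $\Lambda_s\circ\Lambda_t\simeq\Lambda_{s+t}$. Moreover, $\Lambda_{\pi/2}\circ\Lambda_{\pi/2}$ is the kernel of $\rho^*[-1]$.*

*Proof.* The convolution is the $!$-pushforward of a constant sheaf along a map whose fiber over $(\theta,\psi)$ is
$$I=\{\varphi\mid a\le\varphi\le b,\ a'<\varphi<b'\},$$
where
$$\begin{aligned}a&=\max(\theta-s,\psi-t),& a'&=\max(s-\theta,t-\psi),\\ b&=\min(\theta+s,\psi+t),& b'&=2\pi-\max(\theta+s,\psi+t).\end{aligned}$$
These inequalities force $\varphi\in J$, since $a+a'\geq0$ and $b+b'\le2\pi$. We have
$$a>a'\iff\theta+\psi>s+t,\qquad b<b'\iff\theta+\psi<2\pi-s-t.$$

If exactly one of these two conditions holds, then $I$ is empty or half-open, so $\Gamma_c(I,\mathbb Z)=0$. If both hold, then $I=[a,b]$, which is non-empty precisely when $|\theta-\psi|\le s+t$.

When $s+t<\pi$, at least one condition holds. The convolution therefore has zero stalks off the rectangle defining $\Lambda_{s+t}$. Over that rectangle the map is proper with contractible fibers. This proves the first claim.

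When $s=t=\pi/2$, exactly one condition holds unless $\theta+\psi=\pi$. Over that line, $I=(a',b')$ is a non-empty open interval whose endpoints vary continuously. This proves the second claim. ∎

**Corollary 3.2.** *There is an autoequivalence $\Theta$ of $\mathrm D([0,1]\times\mathbb R)$ with*
$$r_0\Theta\simeq r_0,\qquad r_1\Theta\simeq\rho^*r_1[-1],$$
*where $r_k$ is restriction to $\{k\}\times\mathbb R$.*

*Proof.* Take $W=[0,1]$ and $t(w)=\pi w/2$. Both $\Lambda_t\circ\Lambda_{\pi/2-t}$ and $\Lambda_{\pi/2-t}\circ\Lambda_t$ are equivalent to $\Lambda_{\pi/2}$, which is invertible because its square is. Hence $\Lambda_t$ is invertible. Let $\Theta$ be given by $\Lambda_t\circ\Lambda_t$. Its restrictions are computed by base change and Lemma 3.1. ∎

### 3.2. Regluing

**Proposition 3.3.** *Let $e_k\colon H\times\mathbb R\to X_k$ be closed embeddings for $k=0,1$. Form $X$ by attaching the two ends of the cylinder $[0,1]\times H\times\mathbb R$ to $X_0$ and $X_1$ along $e_0$ and $e_1$. Form $X'$ in the same way, with $e_1$ replaced by $e_1\circ(\mathrm{id}\times\rho)$. Then $X$ and $X'$ are FM partners.*

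*Proof.* By V, $\mathrm D(X)$ is the limit of
$$\mathrm D(X_0)\to\mathrm D(H\times\mathbb R)\leftarrow\mathrm D([0,1]\times H\times\mathbb R)\to\mathrm D(H\times\mathbb R)\leftarrow\mathrm D(X_1),$$
and likewise for $X'$. The functors
$$\mathrm{id},\quad\mathrm{id},\quad\mathrm{id}_{\mathrm D(H)}\otimes\Theta,\quad(\mathrm{id}\times\rho)^*[-1],\quad[-1]$$
form an equivalence from the first diagram to the second. ∎

**Example 3.4.** Take $H=S^1$, and cut the complement of a composite knot along a decomposing annulus. Regluing mirrors one summand. Hence the complements of the square knot and the granny knot are FM partners.

## 4. Hedgehog kernels

### 4.1. A criterion for invertibility

A **thickening** of $X$ is a closed symmetric subset $K\subseteq X\times X$ whose projections $q_1,q_2\colon K\to X$ are proper with acyclic fibers. Then $\Phi_K=q_{2*}q_1^*$. We call $K$ **invertible** if $\Phi_K$ is an equivalence. For $T\subseteq X$ put $K[T]=q_2(q_1^{-1}T)$. Note that $\Phi_K\delta_x=\mathbb Z_{K[x]}$.

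**Proposition 4.1.** *A thickening $K$ is invertible if it satisfies the following two conditions.*

*(a) The space $X$ has a basis of open sets of the form $V=\bigcup_{i\geq1}T_i$, where the $T_i$ are compact,*
$$T_i\subseteq\operatorname{int}T_{i+1},\qquad K[T_i]\subseteq\operatorname{int}K[T_{i+1}],$$
*and every intersection $T_i\cap K[x]$ is empty or acyclic.*

*(b) The set $K[x']\setminus K[x]$ is acyclic whenever $x\ne x'$.*

*Proof.* Write $\Phi=\Phi_K$. The map $q_1\colon q_2^{-1}T_i\to K[T_i]$ is proper, and its fibers $T_i\cap K[x]$ are acyclic. Hence $\Gamma(T_i,\Phi F)\simeq\Gamma(K[T_i],F)$. Taking the limit over $i$ gives
$$\Gamma(V,\Phi F)\simeq\Gamma(K[V],F),\tag{1}$$
naturally in $F$, with $K[V]$ open. The right side preserves limits in $F$. Since the sets $V$ form a basis, $\Phi$ preserves limits.

As $\Phi$ also preserves colimits, it has a left adjoint $\Psi$. This adjoint is $\mathbb Z$-linear, because $\mathrm D(\mathbb Z)$ is generated under colimits by shifts of its unit. By III, the counit $\Psi\Phi\to\mathrm{id}$ is then a map of kernels.

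The stalk of the counit at $(x,x')$ is the map $(\Psi\Phi\delta_x)_{x'}\to(\delta_x)_{x'}$. The functor $\mathrm{Hom}(-,\mathbb Z)$ is conservative on $\mathrm D(\mathbb Z)$. By adjunction, it takes this stalk map to
$$\mathrm{Hom}(\delta_x,\delta_{x'})\xrightarrow{\ \Phi\ }\mathrm{Hom}(\mathbb Z_{K[x]},\mathbb Z_{K[x']})\simeq\operatorname{fib}\big(\Gamma(K[x'],\mathbb Z)\to\Gamma(K[x']\setminus K[x],\mathbb Z)\big).$$
If $x\neq x'$, both sides vanish by (b). If $x=x'$, both sides are $\mathbb Z$, generated by the identity. Therefore $\Psi\Phi\simeq\mathrm{id}$.

Transposing kernels reverses composition and fixes $\Phi$, since $K$ is symmetric. Thus $\Phi\Psi^{\mathrm t}\simeq\mathrm{id}$ as well, and $\Phi$ is an equivalence. ∎

### 4.2. Cones on homology spheres

Let $\Sigma$ be a homology sphere. Put
$$C=\Sigma\times[0,\infty)\,/\,\Sigma\times\{0\},\qquad\overline C=\Sigma\times[0,\infty]\,/\,\Sigma\times\{0\}.$$
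Let $c$ be the vertex, and let $B_a=\{(p,r)\mid r\le a\}$, which is empty for $a<0$. Radial intervals are understood to be intersected with $[0,\infty)$.

The **hedgehog metric** on $C$ only permits travel along rays:
$$d\big((p,r),(p',r')\big)=\begin{cases}|r-r'|&\text{if }p=p',\\ r+r'&\text{otherwise.}\end{cases}$$
It is not continuous, and we keep the usual topology on $C$. Nevertheless, for $s>0$ the set
$$K_s=\{d\le s\}=\{r+r'\le s\}\cup\{p=p',\ |r-r'|\le s\}$$
is closed and symmetric, with proper projections. Its fibers
$$K_s[(p,r)]=B_{s-r}\cup\big(\{p\}\times[r-s,r+s]\big)$$
are contractible, so $K_s$ is a thickening.

**Theorem 4.2.** *The thickening $K_s$ is invertible.*

*Proof.* We verify the hypotheses of Proposition 4.1.

(a) We use the balls $B_b$ and the boxes $D\times[a,b]$, where $D\subseteq\Sigma$ is a closed coordinate disk and $0<a<b$. Their interiors form a basis, and each interior is exhausted by strictly nested sets of the same kind. The formulas
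$$K_s[B_b]=B_{b+s},\qquad K_s\big[D\times[a,b]\big]=B_{s-a}\cup\big(D\times[a-s,b+s]\big)\tag{2}$$
give the required nesting of the images.

The intersection of $K_s[(p,r)]$ with $B_b$ is empty, an interval, or star-shaped about $c$. Its intersection with $D\times[a,b]$ is empty or an interval when $r>s-a$. When $r\le s-a$, it is $D\times[a,\min(b,s-r)]$ with at most one radial segment attached. All the non-empty intersections are contractible.

(b) Let $x=(p,r)$ and $x'=(p',r')$ be distinct, choosing $p=p'$ if either point is $c$. Put $E=K_s[x']\setminus K_s[x]$.

*Case 1: $r'\ge r$.* Since $B_{s-r'}\subseteq K_s[x]$, the set $E$ lies in the ray through $p'$. It is an interval containing the tip $(p',r'+s)$.

*Case 2: $r'<r$ and $r>s$.* Here $K_s[x]$ is a radial segment missing $c$, and
$$E=K_s[x']\setminus\big(\{p\}\times[r-s,\infty)\big).$$
If $r'\le s$, this set contains $c$ and is star-shaped about it. If $r'>s$, it is an interval containing $(p',r'-s)$.

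*Case 3: $r'<r\le s$.* Now $E$ is $(\Sigma\setminus p)\times(s-r,s-r']$, with the segment $\{p'\}\times[s-r',s+r']$ attached if $p'\ne p$. It is homotopy equivalent to $\Sigma\setminus p$, which is acyclic. ∎

### 4.3. Extension by the identity

Let $U\subseteq Y$ be open. A thickening $K$ of $U$ is **controlled in $Y$** if every neighborhood $N$ of a point $y\in Y\setminus U$ contains a neighborhood $N'$ of $y$ with $K[N'\cap U]\subseteq N$. For example, $K_s$ is controlled in $\overline C$, since $K_s[(p,r)]=\{p\}\times[r-s,r+s]$ for $r>s$.

**Lemma 4.3.** *If $K$ is an invertible thickening of $U$ that is controlled in $Y$, then $\overline K=K\cup\Delta_{Y\setminus U}$ is an invertible thickening of $Y$.*

*Proof.* The control condition makes the projections $q_1,q_2\colon\overline K\to Y$ closed maps. Their fibers are compact and acyclic. So they are proper, $\overline K$ is closed in $Y\times Y$, and $\overline K$ is a thickening.

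Let $j\colon U\to Y$, $i\colon Y\setminus U\to Y$ and $j'\colon K\to\overline K$ be the inclusions. Base change gives
$$i^*\Phi_{\overline K}\simeq i^*,\qquad \Phi_{\overline K}i_*\simeq i_*,\qquad j^*\Phi_{\overline K}\simeq\Phi_Kj^*.$$

We claim that $q_1^*j_*F\to j'_*q_1^*F$ is an equivalence. It suffices to check the stalk at $(y,y)$ for $y\notin U$. As $N$ ranges over the open neighborhoods of $y$, the sets $q_1^{-1}N$ form a neighborhood basis of $(y,y)$. By IV,
$$\Gamma(N\cap U,F)\simeq\Gamma\big(q_1^{-1}(N\cap U),q_1^*F\big),$$
which proves the claim.

Applying $q_{2*}$ gives $\Phi_{\overline K}j_*\simeq j_*\Phi_K$. Thus $\Phi_{\overline K}$ is a morphism of recollements that is an equivalence on both the open and the closed part. It is therefore an equivalence [HA, Prop. A.8.14]. ∎

### 4.4. Moving the vertex

Let $(W,W^\circ)$ be either $(\mathrm{pt},\mathrm{pt})$ or $([0,1],(0,1))$. A **family of cones** in $Y$ is a map $\phi\colon W\times\overline C\to Y$ such that

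- $\phi$ restricts to a homeomorphism of $W^\circ\times C$ onto an open set $U$, and $\phi^{-1}(U)=W^\circ\times C$;
- $\phi$ is constant on $\{w\}\times\overline C$ for each $w\in W\setminus W^\circ$.

For $z\in C$, put $i_z=\phi(-,z)\colon W\to Y$.

**Theorem 4.4.** *For every family of cones and every $x\in C$, there is an autoequivalence $\Phi$ of $\mathrm D(Y)$ with $\Phi\circ i_{x*}\simeq i_{c*}$. Equivalently, $i_x^*\simeq i_c^*\circ\Phi$.*

*Proof.* For a compact set $T\subseteq C$, define the closed set
$$\langle T\rangle=\{(w,\phi(w,z))\mid w\in W,\ z\in T\}\subseteq W\times Y.$$
Write $T\sim T'$ if $\Phi\circ\Phi_{\langle T\rangle}\simeq\Phi_{\langle T'\rangle}$ for some autoequivalence $\Phi$ of $\mathrm D(Y)$. This is an equivalence relation. Since $\Phi_{\langle\{z\}\rangle}=i_{z*}$, we must show that $\{x\}\sim\{c\}$. We use two moves.

*Move 1.* If $h$ is a compactly supported homeomorphism of $C$, then $T\sim h(T)$. Indeed, $\mathrm{id}\times h$ extends by the identity from $U$ to a homeomorphism of $Y$.

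*Move 2.* Let $K$ be an invertible thickening of $C$, controlled in $\overline C$. If every $T\cap K[z]$ is empty or acyclic, then $T\sim K[T]$.

To see this, note that $\Delta_{W^\circ}\times K$ is an invertible thickening of $U$ by III. It is controlled in $Y$, because $W\times\overline C$ is compact, $K$ is controlled in $\overline C$, and the cones over $W\setminus W^\circ$ are collapsed to points. Extend it to $Y$ by Lemma 4.3 and apply IV.

Now suppose $x\ne c$. After rescaling the radius we may take $x=(p,3/2)$. Choose a closed coordinate disk $D$ centered at $p$, and put $Q=D\times[1,2]$.

Choose a slightly larger open box $O\supseteq Q$. Identify it radially with the open cone on the ordinary sphere $\partial Q$, so that the vertex is $x$ and the unit ball is $Q$. The hedgehog thickening of $O$ with $s=1$ is invertible by Theorem 4.2, and it is controlled in $C$. Its extension to $C$ agrees with the diagonal outside a compact set. Move 2 therefore gives
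$$\{x\}\sim Q.$$

Next use the hedgehog thickening $K_2$ of $C$ itself. The intersection condition was checked in the proof of Theorem 4.2. By (2),
$$Q\sim K_2[Q]=B_1\cup\big(D\times[1,4]\big).$$
This set is $B_1$ with a box attached along one face. A homeomorphism supported near the box pushes it onto $B_1$, so Move 1 gives $K_2[Q]\sim B_1$.

Finally, $B_1=K_1[c]\sim\{c\}$ by Move 2. ∎

## 5. Local systems on closed manifolds

This section is needed only for Theorem D.

**Proposition 5.1.** *If $M$ and $N$ are closed smooth manifolds, then every equivalence $\mathrm D(M)\simeq\mathrm D(N)$ restricts to an equivalence between the subcategories of locally constant sheaves.*

*Proof.* Choose a Riemannian metric on $M$. For large $k$, let $\Phi_k$ be the functor given by the thickening $\{d\le1/k\}$. Then $\mathrm{id}\simeq\operatorname{colim}_k\Phi_k$.

After passing to a subsequence, the transition maps are compact morphisms in $\mathrm D(M\times M)$, as in [H, §3.3]. By Clausen's uniqueness theorem for compact exhaustions ([KNP]; see [H, §3.1]), the ind-object $\{\Phi_k\}$ depends only on the category $\mathrm D(M)$. The same is then true of the following condition on a sheaf $F$:
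$$\operatorname{colim}_k\mathrm{Hom}(G,\Phi_kF)\xrightarrow{\ \sim\ }\mathrm{Hom}(G,F)\quad\text{for all }G.\tag{$*$}$$
We show that $(*)$ characterizes locally constant sheaves.

If $F$ is locally constant, then $\Phi_kF\simeq F$ because small balls are contractible. So $(*)$ holds.

Conversely, assume $(*)$. Take $G=\mathbb Z_B$ for a small open ball $B$. Intersections of small balls are convex, so the argument for (1) applies and yields $\Gamma(\overline B,F)\simeq\Gamma(B,F)$.

Let $y\in B=B(x,r)$, and let $\gamma$ be the geodesic from $\gamma(0)=y$ to $\gamma(1)=x$. The balls $V_t=B(\gamma(t),tr)$ are strictly nested, and for $0<t<1$ we get
$$\operatorname{colim}_{u>t}\Gamma(V_u,F)\simeq\Gamma(V_t,F)\simeq\lim_{u<t}\Gamma(V_u,F).$$
By the constant functor criterion [RS, §3.2], a diagram in $\mathrm D(\mathbb Z)$ indexed by an open interval with this continuity property is constant. Letting $t$ tend to $0$ and to $1$ gives $\Gamma(B,F)\simeq F_y$ for all $y\in B$. Hence $F|_B$ is constant. ∎

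## 6. Fourier–Mukai partners of polyhedra and surfaces

We need three theorems from geometric topology.

- **Cannon–Edwards [Ca].** The double suspension of a homology sphere is a sphere. In particular, $C\times\mathbb R$ is a topological manifold.
- **Stallings–Siebenmann [Si].** A contractible open topological $n$-manifold with $n\ge5$ that is simply connected at infinity is homeomorphic to $\mathbb R^n$.
- **Brown [Br].** A bicollared $(n-1)$-sphere in $S^n$ bounds a ball on each side.

Fix a homology 3-sphere $P$ and an integer $n\ge5$. Let $A_0$ be $P$ with an open ball removed, and put
$$A=A_0\times D^{n-4},\qquad\Sigma=\partial A,\qquad Z=A\cup_\Sigma\overline C.$$
The PL manifold $A$ is compact and acyclic, so $\Sigma$ is a homology sphere by duality. Choose a point $x\in C\setminus\{c\}$.

**Lemma 6.1.** *There are homeomorphisms*
$$(Z\setminus c)\times\mathbb R\cong(P\setminus\mathrm{pt})\times\mathbb R^{n-3},\qquad(Z\setminus x)\times\mathbb R\cong\mathbb R^n.$$

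*Proof.* The first holds because $Z\setminus c$ is homeomorphic to the interior of $A$.

For the second, note that $\Sigma$ contains a copy of $A_0$, so $\pi_1\Sigma\to\pi_1A$ is onto. Thus $Z$ is simply connected. It is also a closed homology manifold with the homology of $S^{n-1}$. The complement $Z_0$ of an open ball around $x$ is therefore simply connected and acyclic, hence contractible.

We have $Z\setminus x=Z_0\cup(S^{n-2}\times[0,\infty))$. So $(Z\setminus x)\times\mathbb R$ is contractible, and it is a manifold by Cannon–Edwards. It has a basis of neighborhoods of infinity homotopy equivalent to $Z_0\cup_{S^{n-2}}Z_0$, which is simply connected. Now apply Stallings–Siebenmann. ∎

*Proof of Theorem A.* Let $SZ$ be the unreduced suspension of $Z$, and put $Y=X\#SZ$. We form the sum along a PL ball in the interior of the given simplex and a PL ball in $(0,1)\times\operatorname{int}A$.

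Suspending $\overline C\subseteq Z$ gives a family of cones $[0,1]\times\overline C\to Y$. For $z\in\{x,c\}$, the map $i_z$ is an embedded arc, whose image we call $I_z$.

The quotient map $\pi\colon Y\to Y/I_z$ is proper with contractible fibers, so $\pi^*$ is fully faithful. The counit $\pi^*\pi_*F\to F$ is an equivalence off $I_z$. On $I_z$ it is the map from the constant sheaf with value $\Gamma(I_z,F)$ to $i_z^*F$. Therefore
$$\mathrm D(Y/I_z)\simeq\{F\in\mathrm D(Y)\mid i_z^*F\text{ is constant}\}.$$
Theorem 4.4 now gives
$$\mathrm D(Y/I_x)\simeq\mathrm D(Y/I_c).$$

It remains to identify the two quotients. We have $Y/I_z=X\#N_z$, where $N_z$ is the one-point compactification of $(Z\setminus z)\times\mathbb R$. By Lemma 6.1,
$$N_x\cong S^n,\qquad N_c\cong P\wedge S^{n-3}.$$
By Brown's theorem and the Alexander trick, $X\#N_x\cong X$. This proves the first assertion.

For the second, take $P$ to be the Poincaré sphere. The space $N_c$ is obtained from $A_0\times D^{n-3}$ by coning off its boundary, so $X\#N_c$ is triangularizable. It is compact if $X$ is, and it again has a maximal $n$-simplex.

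Since $n-3\ge2$, van Kampen's theorem gives
$$\pi_1\,\partial(A_0\times D^{n-3})\cong\pi_1P\ne1.$$
The cone point therefore has no Euclidean neighborhood, while every other point of $N_c$ has one.

Thus summing with $N_c$ adds exactly one isolated point to the set of points without a Euclidean neighborhood. For a finite complex or a manifold, that set has finitely many isolated points. Iterating the construction gives infinitely many pairwise non-homeomorphic partners. ∎

*Proof of Theorem B.* We first show that the three conditions are necessary, by reading each invariant off $\mathrm D(S)$ for a surface $S$.

By III, the endomorphisms of the identity functor form the complex $\Gamma(S,\mathbb Z)$, which determines the Euler characteristic. The category has a nonzero compact object if and only if $S$ is compact ([H2, Thm 2.6], [E, Prop. 6.15]).

The Serre functor, which is intrinsic to the category, is $\omega_S\otimes-$ by [H, §4.2]. Here $\omega_S$ is the extension by zero of the shifted orientation sheaf $\mathrm{or}[2]$ of the interior. The kernel of the Serre functor is thus $\mathrm D(\partial S)$, and the quotient by this kernel is $\mathrm D(S\setminus\partial S)$. The former determines $H^0(\partial S)$, hence the number of boundary circles. The Serre functor of the latter is equivalent to $[2]$ precisely when $S$ is orientable.

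For compact surfaces, the conditions are sufficient by the classification of surfaces.

For non-compact surfaces, let $X_0$ and $X_1$ be ideal triangles, that is, closed disks with three boundary points removed. Each has three sides homeomorphic to $\mathbb R$. Glue corresponding sides, reversing the identification on $k$ of them. The result has Euler characteristic $-1$ and is orientable exactly when $k\in\{0,3\}$. Counting the classes of ideal vertices identifies it:

| $k$ | surface |
|---|---|
| 0 | sphere with three punctures |
| 1 | projective plane with two punctures |
| 2 | Klein bottle with one puncture |
| 3 | torus with one puncture |

Apply Proposition 3.3 with $H$ a set of three points. It shows that the surfaces for $k$ and $3-k$ are FM partners. The same argument applies after replacing $X_0$ by its connected sum with any surface of finite type.

Hence, on a surface with at least one puncture, we may trade a handle for two more punctures. If there are at least two crosscaps, we may trade one of them for one more puncture. These moves preserve the data in the theorem. They reduce any non-compact surface of finite type to a sphere or a projective plane with punctures and boundary circles, and such a surface is determined by those data. ∎

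*Proof of Theorem C.* (1) Apply Theorem 4.4 to $\overline C\subseteq Z$ with $W=\mathrm{pt}$. The resulting autoequivalence identifies the kernels of the stalk functors at $x$ and at $c$. So $\mathrm D(Z\setminus x)\simeq\mathrm D(Z\setminus c)$. Tensor with $\mathrm D(\mathbb R)$ and use Lemma 6.1.

(2) Let $Y$ be the suspension of the Poincaré sphere. Let $c$ be a pole, and let $x\neq c$ be a nearby point. Form $Y_z$ by attaching an interval to $Y$, identifying one of its endpoints with $z$. By V,
$$\mathrm D(Y_z)\simeq\mathrm D(Y)\times_{\mathrm D(\mathbb Z)}\mathrm D([0,1]),$$
where $\mathrm D(Y)$ maps to $\mathrm D(\mathbb Z)$ by the stalk at $z$. Theorem 4.4 gives $\mathrm D(Y_x)\simeq\mathrm D(Y_c)$.

The space $Y_c$ has three points without a Euclidean neighborhood, namely the two poles and the free endpoint. The space $Y_x$ has four. ∎

*Proof of Theorem D.* Let $M$ be a smooth FM partner of $S^n$. As in the proof of Theorem B, $M$ has the integral cohomology of $S^n$ and is compact. It is therefore a closed connected $n$-manifold, which settles the case $n=1$.

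Let $n\ge2$. Locally constant sheaves on $M$ are modules over the chain algebra $C_*(\Omega M;\mathbb Z)$. By Proposition 5.1, this algebra is Morita equivalent to $C_*(\Omega S^n;\mathbb Z)$.

The zeroth Hochschild homology of $C_*(\Omega M;\mathbb Z)$ is the free abelian group on the conjugacy classes of $\pi_1M$. It is a Morita invariant, so it has rank one, and $\pi_1M$ is trivial. Thus $M$ is a homotopy sphere. It is homeomorphic to $S^n$ by the Poincaré conjecture in all dimensions (Smale, Newman, Freedman, Perelman). ∎
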